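\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{The chronologies of a constellation in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider birational morphisms between smooth complex projective threefolds. A \emph{chronology} of such a morphism is the order in which its exceptional divisors are created by one of its factorizations into blow-ups with smooth centres. For surfaces a factorization always exists, and the chronologies may be read on the Enriques diagram. We prove that in dimension three they obey no law: every set of total orders on $k\geq 2$ letters is the set of orders induced on $k$ exceptional divisors by the chronologies of a morphism onto $\PP^3$ which modifies a single point. We prove also that it is NP-hard to decide whether a birational morphism onto $\PP^3$ is a composition of blow-ups with smooth centres, and whether a smooth projective rational threefold is isomorphic to an iterated blow-up of $\PP^3$. These results come from an exact criterion, valid for a class of threefolds attached to \emph{decorated arrangements} of curves.
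\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Zariski, every birational morphism between smooth projective surfaces is a composition of blow-ups of points. The centres lying above a given point form a \emph{constellation} of infinitely near points. The process which creates them is recorded by the Enriques diagram, and its outcome by the weighted dual graph of the exceptional divisor. Simple algorithms convert each graph into the other, and Popescu-Pampu \cite{PP} placed both inside one simplicial complex, the kite of the constellation. Thus the outcome tells how it was obtained. Camaz\'on and Encinas \cite{CE} proved a reconstruction theorem of this kind for blow-ups of points in any dimension.

In dimension three one must blow up curves as well, and Zariski's theorem fails, as shown by examples of Hironaka (see \cite[Appendix B]{Ha}), Sally \cite{Sal} and Shannon \cite{Sh}. This left two problems.

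The first is to factor a morphism when blow-downs are allowed too. It led to the weak factorization theorem \cite{AKMW, Wl}. Its strong form for threefolds was obtained very recently by Tschinkel and Zhang \cite{TZ}, using Cutkosky's toroidalization \cite{Cu}.

The second is to \emph{recognize} the morphisms which are compositions of blow-ups with smooth centres, and to recover those blow-ups. Danilov \cite{Da} proved that projective morphisms whose fibres have dimension at most one are such compositions. Crauder \cite{Cr} and Schaps \cite{Sc} analysed morphisms with few exceptional divisors or with small canonical divisor. Sato \cite{Sat} and Casagrande \cite{Ca} treated toric morphisms under Fano hypotheses. One may consult also the survey \cite{Pi} and the recent paper \cite{Xi}. As far as we know, no general criterion comparable to the two-dimensional one has been found, nor any obstruction to the existence of such a criterion.

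In this paper we give two such obstructions. The first one (Theorem \ref{universal}) is that \emph{the orders in which the exceptional divisors can be created are completely arbitrary}, even for projective morphisms which modify a single point of $\PP^3$. It follows that no list of local moves of bounded length relates all the factorizations of a morphism (Corollary \ref{moves}). The same construction shows that the existence of a factorization of a projective morphism cannot be tested near a bounded number of points of the target (Corollary \ref{notlocal}).

The second one (Theorem \ref{hard}) is that \emph{it is NP-hard to decide whether a birational morphism from a smooth projective threefold onto $\PP^3$ is a composition of blow-ups with smooth centres}. This remains true if one forgets the morphism and asks only whether the threefold is isomorphic to an iterated blow-up of $\PP^3$. Therefore, unless $\mathrm{P}=\mathrm{NP}$, no criterion which can be checked in polynomial time solves the recognition problem.

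Both results come from one local phenomenon. Draw three pairwise transversal curves through a point of a smooth surface in a threefold, and blow up their union. The resulting singularity has a projective resolution which forbids a chosen curve to be blown up \emph{last}, and forbids nothing else. It has another one which forbids that curve to be blown up \emph{first}. These two kinds of conditions can express any logical formula.

After fixing the vocabulary in Section \ref{secchron}, we make the local computations in Section \ref{seclocal}. In Section \ref{secdec} we assemble them into the threefold of a decorated arrangement, whose chronologies are determined in Section \ref{seccrit}. Section \ref{seclogic} shows that arrangements of lines realize all sets of orders, and Section \ref{sechard} deals with complexity. The proofs do not use the factorization theorems quoted above, and they do not bear on the strong factorization conjecture in dimension at least four.

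\section{Factorizations and their chronologies}\label{secchron}

This section introduces the notion of \emph{chronology} and recalls the properties of nodes which are used later.
\medskip

All varieties are complex and quasi-projective. Local computations are made in analytic coordinates. An ideal is said to be \emph{invertible on} a variety if the ideal sheaf which it generates there is invertible.

\begin{definition}
Let $f:X\to Y$ be a projective birational morphism between smooth varieties. A \textbf{factorization} of $f$ is an expression of it as a composition
$$X=X_r\to X_{r-1}\to\cdots\to X_0=Y$$
of blow-ups with smooth, closed and irreducible centres of codimension at least two. Each step creates exactly one prime exceptional divisor of $f$. The resulting total order on these divisors is the \textbf{chronology} of the factorization. We call $f$ \textbf{factorizable} if it has a factorization.
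\end{definition}

\begin{example}
For a surface modified above one point, the exceptional curves correspond to the vertices of the Enriques diagram. The chronologies are the total orders in which every vertex comes after those separating it from the root. Any two of them are related by successive exchanges of two consecutive blow-ups with disjoint centres.
\end{example}

A \emph{node} is a germ of threefold isomorphic to $\{\alpha\beta=\gamma\delta\}\subset\C^4$. The following facts, due to Atiyah \cite{At}, are checked directly in the charts.

\begin{lemma}\label{node}
The blow-ups of the node along $(\alpha,\gamma)$ and along $(\beta,\delta)$ coincide. This variety is smooth, its exceptional locus is a smooth rational curve, and $(\alpha,\delta)$ is not invertible on it. The same holds after exchanging $\gamma$ and $\delta$. Blowing up the exceptional curve of either of these two \textbf{small resolutions} gives the blow-up of the singular point, which is smooth.
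\end{lemma}

We will use also that a proper bimeromorphic morphism between manifolds which contracts no divisor is an isomorphism. Indeed, its Jacobian vanishes on no divisor, hence nowhere.

\section{The blow-ups of an arrangement of curves}\label{seclocal}

Here we compare two ways of blowing up curves drawn on a smooth surface: all at once, or one after the other. The important case is that of three curves through a point.
\medskip

\begin{definition}
An \textbf{arrangement} in a smooth threefold $Y$ consists of a smooth closed surface $S\subset Y$ and of distinct smooth, closed and irreducible curves $C_1,\dots,C_n\subset S$. These curves are pairwise transversal in $S$, and at most three of them pass through any point.
\end{definition}

Denote by $C$ the reduced union of the curves. Its singular points are \emph{double} or \emph{triple}. At each $p\in C$ there are \emph{adapted coordinates} $(x,y,z)$, in which $S=\{z=0\}$ and every curve $C_i$ through $p$ is $\{z=\ell_i=0\}$ for a linear form $\ell_i$ in $x,y$. Indeed, if two curves are defined on $S$ by $x$ and $y$, a third one is defined by $\alpha x+\beta y$ with $\alpha,\beta$ units, and one takes $\alpha x,\beta y$ as new coordinates. We write $F$ for the product of the forms $\ell_i$ at $p$.

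Let $Z_0\to Y$ be the blow-up of $C$, whose ideal is $(z,F)$. Near the fibre above $p$, it is covered by the hypersurface
$$\{zw=F(x,y)\}\subset\C^4,\qquad w=F/z,$$
and by a smooth chart with coordinates $(x,y,z/F)$. Thus $Z_0$ has exactly one singular point $o_p$ above each singular point $p$ of $C$, the origin of the first chart. It is a node when $p$ is double. Above each $C_i$ there is one exceptional divisor $E_i$, defined by $z=\ell_i=0$ in the first chart and by $\ell_i=0$ in the second. The strict transform of $S$ is $\{z/F=0\}$. Hence:

\begin{lemma}\label{surface}
The strict transform of $S$ in $Z_0$ maps isomorphically onto $S$ and avoids the singular points of $Z_0$. The divisor $E_i$ cuts on it the reduced curve $C_i$.
\end{lemma}

Consider now a total order $\prec$ on the curves. Put $Y_0=Y$, and let $Y_k$ be the blow-up of $Y_{k-1}$ along the copy of the $k$-th curve which lies on the strict transform of $S$. This strict transform stays isomorphic to $S$. We write $Y_\prec:=Y_n$.

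\begin{lemma}\label{ordered}
The threefold $Y_\prec$ is the blow-up of $Y$ along $J_1\cdots J_n$, where $J_k$ is the ideal of the union of the first $k$ curves.
\end{lemma}

\begin{proof}
Number the curves through $p$ as $1\prec\cdots\prec m$, and put
$$u_0=z,\qquad u_k=\frac{z}{\ell_1\cdots\ell_k},\qquad v_k=\frac1{u_k}.$$
After the first $k$ of them are blown up, the threefold is covered by a chart $V_k$ with coordinates $(x,y,u_k)$ and by the charts
$$U_j=\{u_jv_{j+1}=\ell_{j+1}\}\subset\C^4_{x,y,u_j,v_{j+1}},\qquad 0\leq j<k.$$
This follows by induction: the strict transform of $S$ is $\{u_k=0\}\subset V_k$, the next centre is $\{u_k=\ell_{k+1}=0\}$, and its blow-up replaces $V_k$ by $U_k$ and $V_{k+1}$.

The ideal $(z,\ell_1\cdots\ell_{k+1})$ equals $(z)$ on $U_j$ for $j<k$, and it equals $\ell_1\cdots\ell_k\,(u_k,\ell_{k+1})$ on $V_k$. So it is the product of an invertible ideal and of the ideal of the next centre. The lemma follows.
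\end{proof}

In particular $Y_\prec$ dominates $Z_0$, and no divisor of $Y_\prec$ is mapped to a point of $Y$. Above a double point of $C_i$ and $C_j$ with $i\prec j$, it is the small resolution of $o_p$ on which $(z,\ell_i)$ is invertible.

\begin{remark}
These small resolutions of the singularities $zw=F$ are classical; see Katz \cite{Kat}. Hironaka's example is obtained from two curves meeting twice, by choosing opposite orders at the two points. It is not projective.
\end{remark}

In the rest of this section $p$ is a triple point, and we work above a small neighbourhood of it. Let $Z'$ be the blow-up of $Z_0$ at $o_p$. Its exceptional divisor is the quadric $\{zw=0\}\subset\PP^3_{[x:y:z:w]}$, which is the union of the planes
$$P=\{w=0\},\qquad P'=\{z=0\}.$$

\begin{lemma}\label{threenodes}
The singular points of $Z'$ are three nodes $n_a\in P\cap P'$, indexed by the curves $C_a$ through $p$. One small resolution of $n_a$ is the blow-up of $P$. On it, $(z,\ell_a)$ is invertible and $(z,F/\ell_a)$ is not. The other one is the blow-up of $P'$. On it, $(z,F/\ell_a)$ is invertible and $(z,\ell_a)$ is not.
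\end{lemma}

\begin{proof}
In the chart where $x,y,w$ are divided by $z$, the equation expresses $w/z$ as a function of the other coordinates. So this chart is smooth, and so is the symmetric one. In the chart $y=xt$, $z=xz_1$, $w=xw_1$, the equation is
$$z_1w_1=x\,F(1,t).$$
Its singular points are given by $x=z_1=w_1=F(1,t)=0$. The remaining chart is similar.

Choose the coordinates so that $\ell_a=y$. Near the point $n_a=\{x=t=z_1=w_1=0\}$, the equation becomes $z_1w_1=\varepsilon xt$ with $\varepsilon$ a unit. There $P$ and $P'$ have ideals $(w_1,x)$ and $(z_1,x)$. As $F/\ell_a$ is a unit times $x^2$, we have
$$(z,\ell_a)=x\,(z_1,t),\qquad (z,F/\ell_a)=x\,(z_1,x).$$
We conclude by Lemma \ref{node}.
\end{proof}

We call the first of these resolutions of $n_a$ \textbf{early} and the second one \textbf{late}. The names are explained by the next proposition.

\begin{proposition}\label{towers}
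Number the curves through $p$ as $1\prec2\prec3$. The fibre of $Y_\prec\to Z_0$ above $o_p$ is the union of two smooth rational curves $\Gamma_1,\Gamma_2$, with the following properties.
\begin{enumerate}
\item Blowing up $\Gamma_1$, then the strict transform of $\Gamma_2$, gives the small resolution of $Z'$ which is early at $n_1,n_2$ and late at $n_3$.
\item Blowing up $\Gamma_2$, then the strict transform of $\Gamma_1$, gives the small resolution of $Z'$ which is early at $n_1$ and late at $n_2,n_3$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the charts $U_0,U_1,U_2,V_3$ of Lemma \ref{ordered}. Any two of the forms $\ell_i$ generate the ideal $(x,y)$, and $w=v_3$. Let $\Gamma_k$ be the component of the fibre above $p$ which is parametrized by $u_k$. One finds the following ideals.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccc}
 & U_0 & U_1 & U_2\\
\text{coordinates} & z,\,v_1,\,\ell_2 & u_1,\,v_2,\,\ell_1 & u_2,\,v_3,\,\ell_1\\ \hline
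\text{ideal of }\Gamma_1 & (z,\ell_2) & (\ell_1,v_2) & (1)\\
\text{ideal of }\Gamma_2 & (1) & (\ell_1,u_1) & (\ell_1,v_3)\\
(x,y,z,w) & (z,\ell_2) & (\ell_1,u_1v_2) & (\ell_1,v_3)\\
(z,\ell_2) & (z,\ell_2) & u_1\,(\ell_1,v_2) & (\ell_2)\\
(z,\ell_1\ell_3) & (z) & \ell_1\,(\ell_1,u_1) & \ell_1u_2\,(\ell_1,v_3)
\end{array}
$$
The chart $V_3$ meets neither $\Gamma_1$ nor $\Gamma_2$, and its image avoids $o_p$. The last two ideals of the table are principal on it.

Let $W$ be the result of one of the two sequences of blow-ups. By the third line, the maximal ideal of $o_p$ generates the ideal of the reduced curve $\Gamma_1\cup\Gamma_2$. The two components meet once, transversally, inside the smooth surface $\{\ell_1=0\}\subset U_1$. By Lemma \ref{ordered} applied there, this ideal is invertible on $W$. Hence $W$ dominates $Z'$.

The ideals $(z,\ell_1)$ and $(z,\ell_1\ell_2)$ are already invertible on $Y_\prec$. By the last two lines, $(z,\ell_2)$ is invertible on $W$ in case (1), and $(z,\ell_1\ell_3)$ is invertible on $W$ in case (2). By Lemma \ref{threenodes}, $W$ dominates the small resolution $W'$ of $Z'$ named in the statement.

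The morphism $W\to W'$ is an isomorphism away from the fibres above $p$. Each of these two fibres contains exactly two prime divisors. So no divisor is contracted, and $W\to W'$ is an isomorphism.
\end{proof}

\section{The threefold of a decorated arrangement}\label{secdec}

In this section we choose a resolution of $Z_0$ above each singular point of the arrangement, in such a way that the result is projective over $Y$.
\medskip

\begin{definition}
A \textbf{decoration} of an arrangement consists of a \textbf{level} $h(i)\in\{1,2,3\}$ for each curve $C_i$, and of the following choices.

$\bullet$ Each double point, lying on $C_i$ and $C_j$, is either \textbf{free} or carries an \textbf{arrow} $i\to j$. An arrow $i\to j$ is allowed only if $h(i)<h(j)$.

$\bullet$ Each triple point is either \textbf{free} or carries a \textbf{mark}. A mark is one of the three curves through the point, together with one of the words \emph{early} or \emph{late}.
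\end{definition}

\begin{definition}
A total order $\prec$ on the curves is \textbf{admissible} if:

$\bullet$ $i\prec j$ for every arrow $i\to j$;

$\bullet$ a curve marked early at a triple point is not the last of the three curves through that point;

$\bullet$ a curve marked late at a triple point is not the first of them.
\end{definition}

The levels play no role in admissibility. They serve only to ensure projectivity.

\begin{example}\label{conics}
Take three smooth conics $C_1,C_2,C_3$ of a plane in $\PP^3$, passing through four common points $p_1,\dots,p_4$. In the two decorations below, the points not mentioned are free.

(a) Mark $C_2$ early at $p_1$ and late at $p_2$. The admissible orders are $1\prec2\prec3$ and $3\prec2\prec1$.

(b) Mark $C_i$ early at $p_i$, for $i=1,2,3$. No order is admissible.
\end{example}

Starting from $Z_0$, we perform five blow-ups. Divisors keep their names under strict transform, and all centres have their reduced structure.

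\begin{enumerate}
\item Blow up the points $o_p$, for all $p$ which are triple or free.
\item Above every triple point, blow up the nodes $n_a$ of the curves $C_a$ which are not marked there.
\item Blow up the union of the divisors $P$ lying above the early marks and of the divisors $P'$ lying above the late marks.
\item Blow up the union of the divisors $E_i$ with $h(i)=1$.
\item Blow up the union of the divisors $E_i$ with $h(i)\leq2$.
\end{enumerate}

\begin{definition}
The resulting variety $X$, with its morphism $f:X\to Y$, is the \textbf{threefold of the decorated arrangement}.
\end{definition}

\begin{proposition}\label{construction}
The threefold $X$ is smooth and projective over $Y$. The morphism $X\to Z_0$ is an isomorphism outside the points $o_p$. Above these points it is as follows.

$\bullet$ At a free double point, it is the blow-up of the node.

$\bullet$ At an arrow $i\to j$, it is the small resolution on which $(z,\ell_i)$ is invertible.

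$\bullet$ At a triple point, it is obtained from $Z'$ by blowing up the unmarked nodes and by taking at the marked node, if there is one, the early or late resolution prescribed by the mark.
\end{proposition}

\begin{proof}
Every step is the blow-up of an ideal sheaf, hence is projective. The last three steps blow up divisors, so they change nothing at smooth points. After step (2), the only singular points are the marked nodes and the nodes above the arrows. Step (3) resolves the former as prescribed, by Lemma \ref{threenodes}.

Consider an arrow $i\to j$. The centre of step (4), if $h(i)=1$, or of step (5), if $h(i)=2$, is the first of these two centres to pass through its node. As $h(j)>h(i)$, that centre coincides there with $E_i$, whose ideal is $(z,\ell_i)$.
\end{proof}

The exceptional divisors of $f$ are $E_1,\dots,E_n$, together with divisors which are mapped to points of $Y$. We call the latter \emph{vertical}.

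\begin{lemma}\label{valuations}
In suitable adapted coordinates $(x,y,z)$, the valuation $\nu_E$ of a vertical divisor $E$ is monomial, with weights $(1,1,1)$, $(1,1,2)$ or $(1,2,2)$.
\end{lemma}

\begin{proof}
We use the coordinates of the proof of Lemma \ref{threenodes}, or analogous ones at a double point. In all cases $\nu_E(x)=1$. It suffices to give two functions $y/x^\beta$ and $z/x^\gamma$ whose restrictions to $E$ are algebraically independent.

For the divisor above a free double point and for $P$, take $y/x$ and $z/x$. For $P'$, take $y/x=t$ and $z/x^2=F(1,t)/w_1$. For the divisor above $n_a$, with $y=\ell_a$, take $y/x^2=t/x$ and $z/x^2=z_1/x$.
\end{proof}

\section{The chronologies of a decorated arrangement}\label{seccrit}

We now determine in which orders the divisors $E_i$ may be created. The difficulty is that a factorization could mix their creation with that of the vertical divisors. The strict transform of $S$ shows that such mixing gives nothing new.
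\medskip

\begin{theorem}\label{criterion}
Let $f:X\to Y$ be the threefold of a decorated arrangement. The orders induced on $E_1,\dots,E_n$ by the chronologies of $f$ are exactly the admissible orders. In particular, $f$ is factorizable if and only if an admissible order exists.
\end{theorem}

\begin{lemma}\label{dominate}
If a factorization of $f$ creates the divisors $E_i$ in the order $\prec$, then $X$ dominates $Y_\prec$.
\end{lemma}

\begin{proof}
Let $X_j$ be the stages of the factorization, let $B_j\subset X_j$ be its centres, and let $S_j\subset X_j$ be the strict transform of $S$. By Lemma \ref{surface} and Proposition \ref{construction}, the strict transform $\widetilde S\subset X$ maps isomorphically onto $S$. The morphism $\widetilde S\to X_j$ is then a closed immersion, because its composition with $X_j\to Y$ is one. So all the maps $S_{j+1}\to S_j$ are isomorphisms.

Suppose that the blow-up of $B_j$ creates $E_i$. Then $B_j$ is the image of $E_i$, so it contains the copy of $C_i$ on $S_j$. Being irreducible of dimension at most one, it is equal to this curve.

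Suppose that it creates a vertical divisor. Then $B_j$ lies above a point of $Y$, so the scheme $B_j\cap S_j$ is finite. The isomorphism $S_{j+1}\to S_j$ is the blow-up of this finite subscheme of a smooth surface. Therefore $B_j\cap S_j$ is empty.

Let $k$ be the number of divisors $E_i$ created on $X_j$. We prove by induction on $j$ that $X_j\to Y$ factors through a morphism $X_j\to Y_k$ which is an isomorphism above a neighbourhood of the strict transform of $S$.

A centre disjoint from $S_j$ has a closed image in $Y_k$, disjoint from the strict transform of $S$. So the property persists after its blow-up, with a smaller neighbourhood. A centre $C_i\subset S_j$ is the scheme-theoretic preimage of the centre of $Y_{k+1}\to Y_k$, and that centre lies in the neighbourhood. So $X_{j+1}=X_j\times_{Y_k}Y_{k+1}$, and the property persists again. At the last step we get a morphism $X\to Y_\prec$.
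\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Let $\prec$ be induced by a factorization. By Lemmas \ref{dominate} and \ref{ordered}, the ideals $J_k$ are invertible on $X$.

If an arrow $i\to j$ had $j\prec i$, then $(z,\ell_j)$ would be invertible above it. This contradicts Lemma \ref{node}. If a curve $C_a$ marked early were the last at its triple point, then $(z,F/\ell_a)$ would be invertible on the early resolution of $n_a$. If a curve $C_a$ marked late were the first, then $(z,\ell_a)$ would be invertible on the late resolution of $n_a$. Both contradict Lemma \ref{threenodes}. Thus $\prec$ is admissible.

Conversely, let $\prec$ be admissible. We first blow up the curves in this order, obtaining $Y_\prec$. It coincides with $X$ except above the singular points of $C$. We treat these points one at a time, by blowing up smooth curves contained in their fibres.

Above an arrow, $Y_\prec$ already coincides with $X$. Above a free double point, we blow up the exceptional curve of the small resolution.

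At a triple point, number the curves as $1\prec2\prec3$. An early mark can only be on $C_1$ or $C_2$, and in this case we apply Proposition \ref{towers}\,(1). A late mark can only be on $C_2$ or $C_3$, and we apply Proposition \ref{towers}\,(2). At a free point we apply either. We get a small resolution of $Z'$ which has the prescribed type at the marked node. We then blow up its exceptional curves above the unmarked nodes.

By Lemma \ref{node} and Proposition \ref{construction}, the result is $X$.
\end{proof}

\begin{example}
In Example \ref{conics}\,(a), a factorization may begin with $C_1$ or with $C_3$, but the blow-up of $C_2$ always takes place between theirs. In Example \ref{conics}\,(b), we get a projective morphism onto $\PP^3$ which is not factorizable, although it is factorizable above the complement of any one of $p_1,p_2,p_3$.
\end{example}

\begin{remark}
Blowing up on $X$ the exceptional curves above the arrows and above the marked nodes makes every point free. The new threefold is therefore factorizable over $Y$. Strong factorization is thus elementary for these morphisms, whereas their own factorizability will turn out to be hard to decide.
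\end{remark}

\section{Arrangements of lines and arbitrary sets of orders}\label{seclogic}

In this section we show that arrows and marks express every condition on a total order, and that the required incidences are realized by explicit lines. We then draw the geometric consequences.
\medskip

\begin{definition}
A \textbf{system} on a finite set $V$ is a finite list of inequalities of the two forms
$$\xi<\max(\eta,\zeta),\qquad\qquad \xi>\min(\eta,\zeta),$$
where $\xi,\eta,\zeta\in V$ and $\xi\notin\{\eta,\zeta\}$. The case $\eta=\zeta$ is allowed. A \textbf{solution} is a total order on $V$ which satisfies all of them.
\end{definition}

We think of an order as given by distinct real values of the variables. Since the inequalities are strict, any real values which satisfy them may be perturbed into distinct ones.

\begin{lemma}\label{logic}
Let $\Psi$ be a conjunction of nonempty disjunctions of comparisons $p<q$ between distinct elements of $V$. There is a system on a set $V'\supset V$ whose solutions restrict on $V$ to exactly the orders which satisfy $\Psi$. It may be constructed in polynomial time.
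\end{lemma}

\begin{proof}
Write $B(\alpha,\beta,\gamma)$ for the two inequalities $\beta<\max(\alpha,\gamma)$ and $\beta>\min(\alpha,\gamma)$. They say that $\beta$ lies between $\alpha$ and $\gamma$.

Given two pairs $(p,q)$ and $(p',q')$, introduce new variables $u,v$ and impose
\begin{equation}\label{same}
B(v,p,q),\quad B(p,q,u),\quad B(v,p',q'),\quad B(p',q',u).
\end{equation}
These conditions imply that $p<q$ and $p'<q'$ are both equivalent to $v<u$. Conversely, if the two comparisons have the same truth value, we satisfy \eqref{same} by taking one of $u,v$ very large and the other very small.

Consider a disjunction $(p_1<q_1)\vee\dots\vee(p_m<q_m)$ of $\Psi$. Introduce new variables $c_0,b_1,\dots,b_m$, and impose by means of \eqref{same} that $p_l<q_l$ if and only if $c_0<b_l$. This can be achieved for every order on $V$. The disjunction now reads $c_0<\max(b_1,\dots,b_m)$. We express it with further variables $c_1,\dots,c_{m-1}$, by
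$$c_{l-1}<\max(b_l,c_l)\quad(1\leq l<m),\qquad\qquad c_{m-1}<b_m.$$
These inequalities imply the disjunction. Conversely, if $c_0<b_j$, they are satisfied by choosing
$$c_0<c_1<\dots<c_{j-1}<b_j\qquad\text{and}\qquad c_j<\dots<c_{m-1}<b_m.$$
We treat every disjunction in this way, each time with fresh variables.
\end{proof}

\begin{remark}
The hardness of ordering problems with betweenness conditions was discovered by Opatrny \cite{Op}. Encodings like that of Lemma \ref{logic} are familiar in this subject; see Bodirsky and K\'ara \cite{BK}. The new point here is that such conditions are imposed by projective threefolds.
\end{remark}

\begin{proposition}\label{realize}
Consider a system of $m$ inequalities on a set $V$, and an integer $s\geq1$. There is a decorated arrangement of $|V|+3m$ smooth curves of degree $s$ in $\PP^2$, among which $|V|$ are indexed by $V$, such that the admissible orders restrict on $V$ to exactly the solutions of the system.
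\end{proposition}

\begin{proof}
For $t\in\Q$, let $L_t$ be the line $\{X_0+tX_1+t^3X_2=0\}$. The determinant of the equations of $L_a,L_b,L_c$ is
$$(b-a)(c-a)(c-b)(a+b+c).$$
So three distinct lines of the family are concurrent exactly when $a+b+c=0$, and four are never concurrent. Moreover,
\begin{equation}\label{point}
L_a\cap L_b=[\,ab(a+b):-(a^2+ab+b^2):1\,].
\end{equation}

To the $j$-th inequality we assign the three parameters $4^j$, $2\cdot4^j$ and $-3\cdot4^j$. To the $i$-th element of $V$ we assign $4^{m+i}$. The positive parameters are distinct powers of $2$, and the negative ones are divisible by $3$. Hence no two parameters have sum zero, and a triple of sum zero contains exactly one negative parameter. By the uniqueness of binary expansions, the triples of sum zero are precisely those assigned to the inequalities.

The lines of the elements of $V$ get level $2$. Denote by $a,b,c$ the three lines of an inequality.

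$\bullet$ For $\xi<\max(\eta,\zeta)$, we mark $a$ early at their common point and put the arrows $\xi\to a$, $b\to\eta$, $c\to\zeta$. The line $a$ gets level $3$, and $b,c$ get level $1$.

$\bullet$ For $\xi>\min(\eta,\zeta)$, we mark $a$ late and put the arrows $a\to\xi$, $\eta\to b$, $\zeta\to c$. The line $a$ gets level $1$, and $b,c$ get level $3$.

The arrows lie at distinct double points, since the lines of $V$ pass through no triple point. All other double points are free.

In the first case, an admissible order gives $\xi<a<\max(b,c)<\max(\eta,\zeta)$. Conversely, if $\xi<\max(\eta,\zeta)$, we place $a$ just after $\xi$, and $b,c$ just before $\eta,\zeta$ respectively. The second case is symmetric. This proves the proposition for $s=1$.

For general $s$, we take the preimages of the lines under the map given by $X_i=x_i^s$. They are smooth irreducible curves, because the parameters are nonzero. By \eqref{point}, all intersection points of the lines lie in the torus $\{X_0X_1X_2\neq0\}$, above which this map is \'etale. So the preimages form an arrangement. We decorate each of its singular points like its image, which does not change the admissible orders.
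\end{proof}

We come to the first main result. It is an instance of Murphy's law in the spirit of Vakil \cite{Va}.

\begin{theorem}\label{universal}
Let $k\geq2$, and let $R$ be any set of total orders on $\{1,\dots,k\}$. There exist a smooth projective threefold $X$, a birational morphism $X\to\PP^3$ which is an isomorphism above the complement of one point, and exceptional prime divisors $E_1,\dots,E_k$ on $X$, such that the orders induced on $E_1,\dots,E_k$ by the chronologies of $X\to\PP^3$ are exactly the elements of $R$.
\end{theorem}

\begin{proof}
An order differs from $i_1<\dots<i_k$ if and only if it satisfies
$$(i_2<i_1)\vee\dots\vee(i_k<i_{k-1}).$$
Let $\Psi$ be the conjunction of these disjunctions over all the orders which are not in $R$. By Lemma \ref{logic} and Proposition \ref{realize}, there is a decorated arrangement of lines in $\PP^2$ whose admissible orders restrict on $k$ of the lines to the elements of $R$.

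Let $Y$ be the blow-up of $\PP^3$ at a point $O$. We draw the arrangement on the exceptional plane $S$ and take its threefold $X$. The morphism $X\to\PP^3$ is an isomorphism outside $O$, so the first centre of any of its factorizations is $O$. These factorizations are therefore the same as those of $X\to Y$, preceded by the blow-up of $O$. We conclude by Theorem \ref{criterion}.
\end{proof}

\begin{corollary}\label{moves}
For every integer $b\geq1$, there is a birational morphism from a smooth projective threefold onto $\PP^3$ having two factorizations which cannot be joined by any sequence of moves, each of which replaces at most $b$ consecutive blow-ups by others.
\end{corollary}

\begin{proof}
Take $k>b$, and let $R$ consist of an order and its opposite. A move permutes at most $b$ consecutive terms of the chronology, so it cannot reverse the order of $E_1,\dots,E_k$. Hence it preserves this order.
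\end{proof}

\begin{corollary}\label{notlocal}
For every integer $b\geq1$, there is a birational morphism from a smooth projective threefold onto $\PP^3$ which is not factorizable, but such that any $b$ points of $\PP^3$ lie in a Zariski open set above which it is factorizable.
\end{corollary}

\begin{proof}
Consider the system $\xi_0<\xi_1<\dots<\xi_b<\xi_0$, made of $b+1$ inequalities. Realize it by lines in a plane of $\PP^3$. It has no solution, so the threefold of the arrangement is not factorizable.

Each inequality is carried by four points: one mark and three arrows. Given $b$ points, there is an inequality whose four points are all different from them. Remove these four points from $\PP^3$. The remaining arrangement has an admissible order, and Theorem \ref{criterion} applies to it.
\end{proof}

The fibres of these morphisms have dimension at most two. By Danilov's theorem \cite{Da}, there is no such example with fibres of dimension at most one.

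\section{The recognition of iterated blow-ups of projective space}\label{sechard}

In this last section we prove that factorizability is NP-hard to decide. Two things remain to be checked: that our threefolds have no other birational morphism onto $\PP^3$, and that they can be written down in polynomial time.
\medskip

We take $Y=\PP^3$ and $S=\{x_3=0\}$, and we use the arrangements of Proposition \ref{realize} with $s=4$. Their curves $C_1,\dots,C_n$ are the plane quartics defined by
$$F_i=x_0^4+t_ix_1^4+t_i^3x_2^4,$$
where the integers $t_i$ have $O(n)$ binary digits. Let $f:X\to\PP^3$ be the associated threefold.

\begin{proposition}\label{unique}
Every birational morphism $g:X\to\PP^3$ is the composition of $f$ and of a linear automorphism of $\PP^3$.
\end{proposition}

\begin{proof}
We use the classical method of Noether and Fano. Let $D$ be the preimage by $g$ of a general plane. It is the strict transform by $f$ of a surface $\overline D$ of some degree $d\geq1$. With $H=f^*\cO(1)$, write
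$$D\sim dH-\sum_E m_EE,\qquad K_X\sim-4H+\sum_E a_EE,$$
where $E$ runs through the exceptional divisors of $f$ and $m_E=\nu_E(\overline D)$. Put $m_i=m_{E_i}$.

Identify $S$ with its strict transform in $X$. It meets no vertical divisor, and Lemma \ref{surface} gives
$$\overline D|_S=D|_S+\sum_i m_iC_i.$$
Comparing degrees, $4\sum_i m_i\leq d$. As $a_{E_i}=1$, we get $4m_E\leq d\,a_E$ for $E=E_i$.

The linear system of $D$ has no base points, so $D|_S$ avoids the singular points $p$ of $C$. Therefore
$$\ord_p\overline D\ \leq\ \ord_p(\overline D|_S)\ \leq\ \sum_i m_i\ \leq\ d/4.$$
Let $E$ be a vertical divisor above $p$. By Lemma \ref{valuations}, $m_E\leq2\ord_p\overline D\leq d/2$. The same lemma gives $a_E\geq2$, since the discrepancy of a monomial valuation is the sum of its weights minus one. So $4m_E\leq d\,a_E$ in this case too.

It follows that $dK_X+4D$ is linearly equivalent to the effective divisor $\sum_E(d\,a_E-4m_E)E$. Let $\lambda$ be the preimage by $g$ of a general line. It lies in no $E$, and $g$ is an isomorphism near it. Hence
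$$0\leq(dK_X+4D)\cdot\lambda=-4d+4,$$
and $d=1$. The surfaces $\overline D$ form a three-dimensional linear system of planes, which proves the proposition.
\end{proof}

\begin{proposition}\label{equations}
One may compute, in time polynomial in $n$, forms of the same degree in $\Q[x_0,x_1,x_2,x_3]$ such that $f$ is the blow-up of the ideal which they generate.
\end{proposition}

\begin{proof}
The morphism $f$ is a tower of six blow-ups of ideals: that of $C$, then the five of Section \ref{secdec}. Let $A_0,\dots,A_5$ be the effective divisors defined on $X$ by these ideals. They are supported on the exceptional divisors of $f$.

Above a point of $\PP^3$, the analytic type of the whole tower depends only on the number of curves through the point, on their levels and on the decoration. So there are only finitely many local types. We may therefore fix integers $c_0\gg c_1\gg\dots\gg c_5\gg0$, independent of the arrangement, such that for
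$$A=\sum_j c_jA_j=\sum_E\mu_EE$$
the sheaf $\cO_X(-A)$ is relatively very ample and relatively globally generated. Each $\mu_E$ is read from a fixed finite table, according to the local type of $E$. Let $M$ be the largest entry of this table. Then $f$ is the blow-up of the ideal sheaf $f_*\cO_X(-A)$, whose homogeneous ideal is
$$I=\bigoplus_{e\geq0}\ \{G\text{ of degree }e\ :\ \nu_E(G)\geq\mu_E\text{ for all }E\}.$$

We first bound the degrees of generators of $I$. The construction is invariant under the rescalings of $x_3$. So $I$ is spanned by forms $x_3^k\,G(x_0,x_1,x_2)$. For $k\geq M$ there is no condition on $G$, because $\nu_E(x_3)\geq1$ for all $E$. For $k<M$, the form $G$ must be divisible by
$$\prod_i F_i^{\max(\mu_{E_i}-k,\,0)},$$
and the quotient must vanish on a certain finite subscheme of $\PP^2$. This subscheme is supported at the $O(n^2)$ singular points of $C$, and its ideal contains the $M$-th powers of their maximal ideals. So its length is $O(n^2)$. The homogeneous ideal of a finite subscheme is generated in degrees not exceeding its length. Hence $I$ is generated in degrees at most some explicit $e=O(n^2)$, and its part $I_e$ of degree $e$ generates the ideal sheaf.

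It remains to compute a basis of $I_e$. The construction is also invariant under the multiplication of $x_0,x_1,x_2$ by fourth roots of unity. So $I_e$ is spanned by forms
$$x_0^{\alpha_0}x_1^{\alpha_1}x_2^{\alpha_2}x_3^k\;G(x_0^4,x_1^4,x_2^4),\qquad 0\leq\alpha_0,\alpha_1,\alpha_2\leq3.$$
The first three factors have valuation zero for every $E$. By Lemma \ref{valuations}, the conditions on $G$ are lower bounds, at most $M$, on its orders along the lines $L_{t_i}$ and on its weighted orders at their intersection points. These points are rational, and the equations of the lines through them provide the required local coordinates. We obtain polynomially many linear equations on the coefficients of $G$, with rational coefficients of polynomial size. Gaussian elimination solves them in polynomial time.
\end{proof}

Here is the second main result. Forms are given by the lists of all their coefficients, written in binary.

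\begin{theorem}\label{hard}
There is a polynomial time algorithm which associates to every Boolean formula $\Phi$ in conjunctive normal form a list of forms of the same degree in $\Q[x_0,x_1,x_2,x_3]$, with the following properties. The blow-up $f:X\to\PP^3$ of the ideal which they generate is smooth, $f$ is factorizable above a Zariski neighbourhood of every point, and the following are equivalent:
\begin{enumerate}
\item $\Phi$ is satisfiable;
\item $f$ is a composition of blow-ups with smooth centres;
\item $X$ is isomorphic to a variety obtained from $\PP^3$ by successive blow-ups with smooth centres.
\end{enumerate}
Consequently, each of the properties {\rm(2)} and {\rm(3)} is NP-hard to decide.
\end{theorem}

\begin{proof}
We may assume that $\Phi$ has no empty clause. To its $i$-th Boolean variable we associate two letters $p_i,q_i$. We replace the variable by the comparison $p_i<q_i$, and its negation by $q_i<p_i$. Every truth assignment comes from a total order on the letters. So $\Phi$ is satisfiable if and only if some order satisfies the resulting formula.

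Lemma \ref{logic} and Proposition \ref{realize} turn this formula into a decorated arrangement of plane quartics. It has an admissible order if and only if $\Phi$ is satisfiable. Proposition \ref{equations} gives forms which define its threefold. All these steps take polynomial time.

By Theorem \ref{criterion}, (1) and (2) are equivalent. The same theorem shows that $f$ is factorizable above any open set containing at most one singular point of $C$, since a single arrow or mark can always be satisfied. Clearly (2) implies (3). If (3) holds, there is a factorizable birational morphism $X\to\PP^3$. By Proposition \ref{unique} it differs from $f$ by a linear automorphism, so (2) holds.

The last assertion follows from the NP-completeness of satisfiability \cite{Co}.
\end{proof}

\begin{remark}
A chronology of $f$ gives at once an assignment which satisfies $\Phi$. So even for a morphism known to be factorizable, recovering the sequence of blow-ups is at least as hard as finding a solution of a satisfiable formula. For surfaces, this recovery is the passage from the dual graph to the Enriques diagram.
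\end{remark}

We do not claim that the recognition problem belongs to NP for arbitrary inputs. Our construction also uses three concurrent curves on a smooth surface, which is not a toric configuration. It leaves open the complexity of the same problem for smooth toric threefolds.

\begin{thebibliography}{00}

\bibitem{AKMW} Abramovich, D., Karu, K., Matsuki, K., W{\l}odarczyk, J. \textit{Torification and factorization of birational maps.} J. Amer. Math. Soc. \textbf{15} (2002), 531--572.

\bibitem{At} Atiyah, M. F. \textit{On analytic surfaces with double points.} Proc. Roy. Soc. London Ser. A \textbf{247} (1958), 237--244.

\bibitem{BK} Bodirsky, M., K\'ara, J. \textit{The complexity of temporal constraint satisfaction problems.} J. ACM \textbf{57} (2010), no. 2, Article 9.

\bibitem{CE} Camaz\'on, D., Encinas, S. \textit{Sequences of point blow-ups over perfect fields from a combinatorial point of view.} arXiv:2207.04270.

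\bibitem{Ca} Casagrande, C. \textit{Toric Fano varieties and birational morphisms.} arXiv:math/0112007.

\bibitem{Co} Cook, S. A. \textit{The complexity of theorem-proving procedures.} Proc. Third ACM Symposium on Theory of Computing (1971), 151--158.

\bibitem{Cr} Crauder, B. \textit{Birational morphisms of smooth threefolds collapsing three surfaces to a point.} Duke Math. J. \textbf{48} (1981), 589--632.

\bibitem{Cu} Cutkosky, S. D. \textit{Toroidalization of dominant morphisms of 3-folds.} Mem. Amer. Math. Soc. \textbf{190} (2007), no. 890.

\bibitem{Da} Danilov, V. I. \textit{Decomposition of certain birational morphisms.} Math. USSR-Izv. \textbf{16} (1981), 419--429.

\bibitem{Ha} Hartshorne, R. \textit{Algebraic geometry.} Springer-Verlag, 1977.

\bibitem{Kat} Katz, S. \textit{Small resolutions of Gorenstein threefold singularities.} Contemp. Math. \textbf{116} (1991), 61--70.

\bibitem{Op} Opatrny, J. \textit{Total ordering problem.} SIAM J. Comput. \textbf{8} (1979), 111--114.

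\bibitem{Pi} Pinkham, H. \textit{Factorization of birational maps in dimension 3.} Proc. Sympos. Pure Math. \textbf{40}, Part 2 (1983), 343--371.

\bibitem{PP} Popescu-Pampu, P. \textit{Le cerf-volant d'une constellation.} arXiv:0906.2932.

\bibitem{Sal} Sally, J. \textit{Regular overrings of regular local rings.} Trans. Amer. Math. Soc. \textbf{171} (1972), 291--300.

\bibitem{Sat} Sato, H. \textit{Toward the classification of higher-dimensional toric Fano varieties.} arXiv:math/9911022.

\bibitem{Sc} Schaps, M. \textit{Combinatorial analysis of point obstructions to local factorizability in three-folds.} Hokkaido Math. J. \textbf{18} (1989), 397--458.

\bibitem{Sh} Shannon, D. L. \textit{Monoidal transforms of regular local rings.} Amer. J. Math. \textbf{95} (1973), 294--320.

\bibitem{TZ} Tschinkel, Yu., Zhang, Z. \textit{Oda's conjecture in dimension 3.} arXiv:2612.15257.

\bibitem{Va} Vakil, R. \textit{Murphy's law in algebraic geometry: badly-behaved deformation spaces.} Invent. Math. \textbf{164} (2006), 569--590.

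\bibitem{Wl} W{\l}odarczyk, J. \textit{Toroidal varieties and the weak factorization theorem.} Invent. Math. \textbf{154} (2003), 223--331.

\bibitem{Xi} Xie, L. \textit{Decompositions of birational toric morphism between threefolds.} arXiv:2610.36802.

\end{thebibliography}

\end{document}
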